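\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\begin{document}

\title[Flows that have a global $W$-set]{Counting orbit segments in a flow that has a global $W$-set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The purpose of this note is to give an elementary proof of a theorem of Barge, S\'anchez-Gabites and Sanjurjo: if $K$ is an isolated global $W$-set of a continuous flow on a closed surface $M$, then $M$ and the Conley index of $K$ have the same Euler characteristic. The proof counts the orbit segments that fill the complement of a neighbourhood of $K$. It needs no auxiliary index pair, no smoothing of the flow and no form of the Poincar\'e--Hopf theorem.
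\end{abstract}

\maketitle

\section{Introduction}

This note is about flows that have an invariant set which no orbit can avoid, and about what the dynamics near that set says of the whole phase space.

A compact invariant set $K$ is a \emph{global $W$-set} if every orbit meets every neighbourhood of $K$. The notion was introduced by Barge, S\'anchez-Gabites and Sanjurjo \cite{BSS}, and the basic example is the union of the sets of a Morse decomposition. Their main result about these sets \cite[Theorem~6.6]{BSS} is that, if $K$ is isolated and the phase space $M$ is a closed surface, then $\chi(M)=\chi h(K)$, where $h(K)$ is the Conley index.

Our proof rests on one observation. Let $N$ be a suitable neighbourhood of $K$ with exit set $N^o$, so that $\chi h(K)=\chi(N)-\chi(N^o)$. Each point of $N^o$ starts an open orbit segment that runs outside $N$ until it returns, and these segments partition $M\setminus N$. If $N^o$ is subdivided at finitely many well chosen points, each vertex sweeps out an open arc and each edge sweeps out an open disk. Passing from $N$ to $M$ therefore subtracts $\chi(N^o)$ from the Euler characteristic, and this is the theorem.

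We know of two earlier routes to the formula. The proof in \cite{BSS} starts from an isolating block that is a surface. It makes the complementary surface into an index pair for the empty set by adding to its exit set the orbit arcs that issue from the tangency points, and applies the invariance of the Conley index to this second pair. The tangencies then contribute two correction terms, one from a wedge of circles and one from a relative Mayer--Vietoris formula, which cancel. Blocks of the required kind are constructed in \cite{Bar}, for connected $K$, from the smoothing theorem of Guti\'errez \cite{Gut} and the smooth blocks of Conley and Easton \cite{CE}.

The other route notes that $K$ contains all the rest points. It combines the Poincar\'e--Hopf theorem with the theorem of Srzednicki \cite{Srz} and McCord \cite{McC} that the total index of the rest points in $K$ is $\chi h(K)$ up to sign (see also \cite{BS,RF}). For a flow that is only continuous one must either smooth it or use the fixed point index and the Lefschetz--Hopf theorem, as in \cite{Cw}. This deduction is quick to state and, unlike ours, is not confined to surfaces, but the work is done by the two index theorems. The only algebraic topology in our count is the additivity of the Euler characteristic and its change of sign on multiplying by an open interval.

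Several ingredients are borrowed. Setting aside finitely many exceptional orbit arcs comes from \cite{BSS}, which is the closest earlier work. Parametrizing the complement of a set by first returns is Kakutani's tower construction \cite{Kak}. Cutting a surface into strips along tangent trajectories is familiar for smooth flows; see Katz \cite{Katz}.

Section~\ref{sec:background} contains standard material, including a proof of the little that we need about blocks in surfaces. The formula is Theorem~\ref{teo:main} in Section~\ref{sec:Wsets}. Section~\ref{sec:nonsaddle}, which is independent of it, uses the same description by orbit segments to shorten the proof of the structure theorem for global non-saddle sets \cite[Theorem~3.1]{BSS}.

\section{Background}\label{sec:background}

Throughout, $M$ is a closed manifold, not necessarily orientable, with a continuous flow $(x,t)\mapsto xt$. The limit sets of a point $x$ are $\omega(x)$ and $\omega^*(x)$.

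\subsection{The Euler characteristic}\label{sub:euler}
For a locally compact metric space $X$ let $H^*_c(X)$ be its \v{C}ech (Alexander--Spanier) cohomology with compact supports; see \cite[Chapter~6]{Span} and \cite[Chapter~II]{Bre}. One has $H^k_c(X\times\mathbb{R})\cong H^{k-1}_c(X)$, and for a compact pair $H_c^*(X\setminus Y)\cong\check H^*(X,Y)\cong\check H^*(X/Y,[Y])$. When $H_c^*(X;\mathbb{Q})$ has finite total dimension we write $\chi_c(X)$ for its Euler characteristic, which is $\chi(X)$ if $X$ is compact. Then
\begin{equation}\label{eq:rules}
\chi_c(X)=\chi_c(Y)+\chi_c(X\setminus Y),\qquad \chi_c(X\times(0,1))=-\chi_c(X)
\end{equation}
for $Y$ closed in $X$. The first rule comes from the long exact sequence of the pair, so if two of its terms are defined then so is the third.

\subsection{Hitting times}\label{sub:hit}
The hitting time of $C\subset M$ is $\inf\{t\geq 0: xt\in C\}$, as a function of $x$ with values in $[0,+\infty]$. For closed $C$ it is lower semicontinuous, because $x[0,t]\cap C=\emptyset$ is an open condition on $x$. For open $C$ it is upper semicontinuous, because $xt\in C$ is an open condition. Hence \emph{a function on a subset of $M$ that agrees there with the hitting time of a closed set and with that of an open set is continuous.} The same holds in backward time.

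\subsection{Isolating blocks and the Conley index}
A compact invariant set $K$ is \emph{isolated} if it is the largest invariant set in some compact neighbourhood, which is said to isolate it. An \emph{index pair} for $K$ is a compact pair $(N,L)$ such that $\overline{N\setminus L}$ isolates $K$, forward orbits of points of $L$ stay in $L$ while they stay in $N$, and forward orbits can leave $N$ only through $L$. The Conley index $h(K)$ is the pointed homotopy type of $N/L$ for any index pair \cite{Con}. Thus $\chi h(K)=\chi_c(N\setminus L)$.

For any compact $N$, the \emph{exit set} $N^o$ consists of the $x\in N$ with $x(0,\epsilon)\cap N=\emptyset$ for some $\epsilon>0$. Such a point is \emph{transverse} if $x(-\epsilon,0)\subset\Int N$ for some $\epsilon>0$. Reversing time defines the \emph{entry set} $N^i$ and its transverse points. We call the remaining points of $N^i\cup N^o$ \emph{corners}.

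We quote two classical facts.
\begin{itemize}
\item Every isolated invariant set has an \emph{isolating block}: an isolating neighbourhood $B$ such that $B^i$ and $B^o$ are closed, $\partial B=B^i\cup B^o$, and the only corners are the points of $B^i\cap B^o$ (\cite{Chu}, \cite[Chapter~I]{Ryb}).
\item Local sections in a surface are $1$-manifolds: if $\dim M=2$ and the flow maps $V\times(-\delta,\delta)$ homeomorphically onto an open set, where $V\subset M$, then $V$ is a $1$-manifold without boundary (\cite{Whi}, \cite{CO}).
\end{itemize}

The surface blocks that are taken as known in \cite[Section~2.3]{BSS} already satisfy the next lemma, with their tangency points as corners. A reader who accepts them can go straight to Section~\ref{sec:Wsets}. We include a proof, by the usual device of shaving a block, to show that no smoothing is involved.

\begin{lemma}\label{lem:block}
An isolated invariant set $K$ in a surface has a compact neighbourhood $N$ with finitely many corners such that $N^i$ is closed, $N^o$ is a compact $1$-manifold and $(N,N^o)$ is an index pair for $K$.
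\end{lemma}

\begin{proof}
Let $B$ be an isolating block. The time $t^o(x)\in[0,+\infty]$ at which $x\in B$ leaves $B$ is the hitting time of both $B^o$ and $M\setminus B$, so it is continuous. So is its backward counterpart $t^i(x)\in[0,+\infty]$. Near a point of $T=B^o\setminus B^i$ every short orbit segment runs from $\Int B$ to $M\setminus B$, and it crosses $T$ only once because it misses the closed set $B^i$. Thus $T$ is a local section near each of its points, and hence a $1$-manifold.

The compact set $\{x\in B^o:t^i(x)=+\infty\}$ lies in $T$. Choose a compact $1$-manifold $A\subset T$ with this set in its interior $A\setminus\partial A$. For $Y\subset B^o$ let $B_Y$ be the set of $x\in B$ with $t^o(x)$ finite and $xt^o(x)\in Y$, and put
\[
N=B\setminus B_{B^o\setminus A},\qquad Z=(B^o\setminus A)\cup\partial A.
\]
The set $N$ is compact since $t^o$ is continuous. On the compact set $Z$ the function $t^i$ is finite and continuous, so $B_Z=\bigcup_{z\in Z}z[-t^i(z),0]$ is compact too. Therefore $O=\Int B\setminus B_Z$ is open, and $K\subset O\subset N$.

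As $N$ is a union of maximal orbit segments of $B$, we have $N^i=N\cap B^i$ and $N^o=A$, and $(N,A)$ is an index pair. A point of $N^i\cup N^o$ outside $B_Z$ is transverse for $B$, because $B^i\cap B^o\subset Z$, and then it is transverse for $N$, because $O\subset\Int N$. So every corner lies in $N\cap B_Z=B_{\partial A}$ and is an endpoint of one of the finitely many segments that make up this set.
\end{proof}

In flow box coordinates $N$ is a surface with $N^o$ a submanifold of its boundary, so singular cohomology would give the same value of $\chi h(K)$. The count below does not use this.

\section{Global $W$-sets}\label{sec:Wsets}

\begin{example}
For the gradient flow of a Morse function on the torus with four critical points, these points form a global $W$-set. Take $N$ to be four disks. The exit set is a circle around the source together with two arcs at each saddle, and $\chi(N)-\chi(N^o)=4-4=0$ is the Euler characteristic of the torus.
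\end{example}

The general statement makes no assumption on the topology of $K$, which may have infinitely many components.

\begin{theorem}[{\cite[Theorem~6.6]{BSS}}]\label{teo:main}
If a continuous flow on a closed $2$-manifold $M$ has an isolated global $W$-set $K$, then $\chi(M)=\chi h(K)$.
\end{theorem}

\begin{proof}
Take $N$ as in Lemma~\ref{lem:block}. For any $y\in M$, each of $\omega(y)$ and $\omega^*(y)$ contains an orbit and so meets $\Int N$. Hence every orbit visits $N$ at arbitrarily large positive and negative times. For $x\in N^o$ and $y\in M\setminus N$ we may therefore define
\[
\tau(x)=\min\{t>0:xt\in N\},\qquad a(y)=\min\{t>0:y(-t)\in N\}.
\]
Then $x\tau(x)\in N^i$ and $p(y):=y(-a(y))\in N^o$. The map
\[
\Phi:N^o\times(0,1)\longrightarrow M\setminus N,\qquad \Phi(x,s)=x\,(s\tau(x)),
\]
is a bijection, with inverse $y\mapsto\bigl(p(y),\,a(y)/\tau(p(y))\bigr)$.

Let $F$ be the set of $x\in N^o$ such that $x$ or $x\tau(x)$ is a corner. It is finite, since $x\mapsto x\tau(x)$ is injective. The set $\Gamma=\Phi(F\times(0,1))$ consists of finitely many disjoint open orbit arcs with their ends in $N$. So it is closed in $M\setminus N$ and homeomorphic to $F\times(0,1)$.

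Put $G=N^o\setminus F$ and $U=\Phi(G\times(0,1))$. A segment that starts in $G$ is transverse at both ends. Consequently $\tau|_G$ is the hitting time of both $N^i$ and $\Int N$, and $a|_U$ is the backward hitting time of both $N$ and $\Int N$. By \S\ref{sub:hit} these two functions are continuous, so $\Phi$ restricts to a homeomorphism $G\times(0,1)\cong U$.

Now \eqref{eq:rules} gives
\begin{equation}\label{eq:count}
\chi_c(M\setminus N)=\chi_c(\Gamma)+\chi_c(U)=-\chi_c(F)-\chi_c(G)=-\chi(N^o),
\end{equation}
where all terms are defined because $F$ is finite and $N^o$ is a compact $1$-manifold. Therefore $\chi(M)=\chi(N)-\chi(N^o)=\chi_c(N\setminus N^o)=\chi h(K)$.
\end{proof}

\begin{remark}
The bijection $\Phi$ need not be continuous, since a segment that ends at a corner may have neighbours that pass it by. This does no harm, because \eqref{eq:rules} is indifferent to how $\Gamma$ and $U$ fit together.
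\end{remark}

\begin{remark}
For a surface block with $t$ tangency points $N^o$ has $t/2$ arcs, and \eqref{eq:count} reads $\chi(M,N)=-t/2$. This is the identity that the proof of \cite[Theorem~7.3]{BSS} extracts from the original argument with the help of Lefschetz duality. The count can thus replace that argument there as well.
\end{remark}

\section{Global non-saddle sets}\label{sec:nonsaddle}

Let $M$ now have any dimension. An isolated invariant set $K\neq M$ is \emph{non-saddle} if, for each neighbourhood of $K$, all points close enough to $K$ have a semiorbit in that neighbourhood. It is \emph{global} if every point of $M$ has one of its limit sets in $K$. A \emph{section} of $M\setminus K$ is a subset $S$ such that the flow maps $S\times\mathbb{R}$ homeomorphically onto $M\setminus K$. Here there are no exceptional orbits, so one obtains the cohomology itself and not just its Euler characteristic. The last paragraph of the following proof is as in \cite{BSS}. The first two replace the cohomology computations for the suspension made there.

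\begin{theorem}[{\cite[Theorem~3.1]{BSS}}]
Suppose that $K$ is a global non-saddle set and that $S$ is a section of $M\setminus K$. Then there is an exact sequence
\[
\cdots\to\check H^{k-1}(S)\to\check H^k(M)\to\check H^k(K)\to\check H^k(S)\to\check H^{k+1}(M)\to\cdots,
\]
all cup products in $\check H^*(M,K)$ vanish, and $M/K\simeq\Sigma S\vee\mathbb{S}^1$, where $\Sigma S$ is the suspension of $S$.
\end{theorem}

\begin{proof}
If $N$ isolates $K$, every orbit outside $K$ meets the compact set $M\setminus\Int N$. Projecting along orbits shows that $S$ is compact. Hence $\check H^k(M,K)\cong H^k_c(S\times\mathbb{R})\cong\check H^{k-1}(S)$, and the sequence is that of the pair $(M,K)$.

Any two classes $\alpha,\beta\in H_c^*(S\times\mathbb{R})$ have cocycles supported in some $S\times[-r,r]$ with $r>0$. The time $3r$ map of the flow is homotopic to the identity of $(M,K)$, so pulling back by it represents $\beta$ by a cocycle supported in $S\times[-4r,-2r]$. The supports are now disjoint, whence $\alpha\smile\beta=0$.

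Finally, $M/K$ is the one-point compactification of $S\times\mathbb{R}$, that is, $\Sigma S$ with its two vertices identified. The vertices have conical neighbourhoods, so up to homotopy we may join them by an arc instead. Sliding one end of the arc along a meridian to the other vertex gives $\Sigma S\vee\mathbb{S}^1$ (compare \cite[Example~0.8]{Hat}).
\end{proof}

\end{document}
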